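\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pic}{\operatorname{Pic}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmn}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title{Gonality of regular subdivisions of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine all the ways in which the divisorial gonality of a
  graph can vary with $k$ when every edge is divided into $k$ parts.
  In particular, no bounded amount of subdivision suffices to compute
  the gonality of the associated metric graph. We also show that every
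  finite simplicial complex is homeomorphic to the space of pencils of
  minimal degree on a metric graph.
\end{abstract}

\maketitle

\section{Introduction}

Baker and Norine defined in \cite{baker-norine} the rank of a divisor
on a finite graph $G$. The least degree of a divisor of positive rank
is called the (divisorial) gonality of $G$ and is denoted by
$\gon(G)$. If $G$ is the dual graph of a regular, strongly semistable
model of a curve, then $\gon(G)$ is a lower bound for the gonality of
the curve by Baker's specialisation lemma \cite{baker}. An extension
of the ground field with ramification index $k$ replaces $G$ by the
graph $G^{(k)}$ obtained by dividing every edge into $k$ parts, so one
would like to know how $\gon(G^{(k)})$ depends on $k$. Baker
conjectured \cite[Conjecture 3.14]{baker} that it is always equal to
the gonality of the metric graph $\Gamma$ obtained by giving each edge
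of $G$ length $1$.

This was disproved by van Dobben de Bruyn, Smit and van der Wegen
\cite{dsw}. They showed that $\gon(\Gamma)$ is the minimum of the
numbers $\gon(G^{(k)})$, and found graphs with $\gon(G) = 6n$ and
$\gon(G^{(2)}) = \gon(\Gamma) = 5n$. Their work leaves open the
question of what should replace the conjecture. For example, we know
of no earlier graph for which the minimum is not already attained at
$k=2$. The other results in this direction are upper bounds for the
amount of subdivision needed in related problems: Christ and Ma
\cite{christ-ma} gave one for Brill--Noether existence, and
Bodlaender, van der Wegen and van der Zanden \cite{bwz} gave one for
stable divisorial gonality. Our main result, Theorem \ref{thm:main},
contains the following complete answer. By a semigroup we mean a
non-empty set of positive integers which is closed under addition.

\begin{thmn}
  Let $\gamma$ be a function from the positive integers to $\Z$. There
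  is a graph $G$ with $\gon(G^{(k)}) = \gon(\Gamma) + \gamma(k)$ for
  all $k$ if and only if $\gamma$ is bounded, its minimum is $0$, and
  each of the sets $\{k : \gamma(k) \leq j\}$, $j \geq 0$, is a finite
  union of semigroups.
\end{thmn}

Thus, for any $n$, the gonality can stay constant for $k<n$ and drop
by any prescribed amount for all $k \geq n$. It can also drop exactly
at the multiples of $n$, or exactly at those $k$ which are not prime
to $n$. We shall see as well that the least $k$ with $\gon(G^{(k)}) =
\gon(\Gamma)$ is not bounded by any polynomial in the size of $G$.

\smallskip

The necessity of the conditions is a convexity argument, close to the
linear programming arguments of \cite{dsw} and \cite{bwz}. For the
converse we join a collection of paths and tripods by large bundles of
parallel paths, so that a divisor of positive rank must have a chip
trapped on each piece. Bundles of parallel edges were used for a
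similar purpose by Gijswijt, Smit and van der Wegen \cite{gsw}. The
requirement that every chip be able to reach the ends of its piece
then becomes a system of constraints on the positions of the chips:
the paths impose linear equations and each tripod confines a pair of
coordinates to a tropical line. Proposition \ref{prop:frame} says that
any bounded system of this kind arises, with its denominators
unchanged. This way of building a universal family out of a few
elementary pieces is modelled on the universality theorems of Mn\"ev
\cite{mnev} and of Kapovich and Millson \cite{kapovich-millson}.

\section{Divisors on graphs built from trees}

\subsection{}
Graphs are finite, connected and loopless. For a graph $G$ with metric
graph $\Gamma$, we let $\Gamma_k \subset \Gamma$ be the set of
vertices of $G^{(k)}$. A rational function on $\Gamma$ is a continuous
piecewise linear function $\varphi$ with integer slopes, and the
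coefficient of $\dv(\varphi)$ at a point is the sum of the outgoing
slopes of $\varphi$. The points of an effective divisor, counted with
multiplicity, will be called chips. A divisor $D$ \emph{reaches} a
point $x$ if $D - x$ is linearly equivalent to an effective divisor,
and it has positive rank if it reaches every point. The classes of
degree $d$ and positive rank form the subset $W^1_d(\Gamma)$ of
$\pic^d(\Gamma)$. We use the following facts.
\begin{enumerate}[(A)]
\item A divisor supported on $\Gamma_k$ has the same rank on $G^{(k)}$
  as it does on $\Gamma$ \cite[Theorem 1.3]{hkn}.
\item A divisor which reaches all the vertices of some loopless model
  of $\Gamma$ has positive rank \cite[Theorem 1.6]{luo}.
\item If $D + \dv(\varphi_1)$ and $D + \dv(\varphi_2)$ are effective,
  then so is $D + \dv(\max(\varphi_1,\varphi_2))$. This is immediate
  on comparing outgoing slopes.
\end{enumerate}

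\subsection{}
By a \emph{frame} we mean a finite set $V$ of \emph{nodes} together
with a finite collection of disjoint trees, whose leaves are labelled
by nodes. Each tree is either a path or a tripod, i.e., a union of
three paths with a common end, called its centre. We require that the
leaves of any one tree have distinct labels, that every node is used,
and that identifying the leaves with the same label gives a connected
space.

Given a frame and a positive integer $N$, we form a simple graph $G$
as follows. For each node, order the leaves carrying that label, and
join any two consecutive ones by $N$ new paths of length $2$. We call
these paths \emph{links}.

A \emph{configuration} is an effective divisor on $\Gamma$ supported
on the trees. If $T$ is one of the trees, $u$ and $v$ are two of its
leaves (which we name by their labels) and $D$ is a configuration, we
put
\[
\xi_{D,T}(u,v) = \frac12 \sum_{x \in T} D(x)
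\bigl(\dist_T(x,v) - \dist_T(x,u)\bigr) .
\]
We say that a function $f \colon V \to \R$ \emph{transforms} $D$ into
a configuration $D'$ if $D$ and $D'$ have the same degree on each tree
and
\begin{equation} \label{eq:move}
  \xi_{D',T}(u,v) = \xi_{D,T}(u,v) + f(v) - f(u)
\end{equation}
for all $T$, $u$ and $v$. In this case we call $D$ and $D'$
\emph{related}. A configuration is \emph{mobile} if every leaf lies in
the support of some configuration related to it. These notions depend
only on the frame and not on $N$.

For $x,x' \in T$, the function $y \mapsto (\dist_T(y,x') -
\dist_T(y,x))/2$ on $T$ has divisor $x'-x$, and a rational function on
$T$ is determined up to a constant by its divisor. Therefore $f$
transforms $D$ into $D'$ if and only if $D' = D + \dv(\varphi)$, where
$\varphi$ is constant on every link and has the value $f(v)$ at the
leaves labelled $v$. In particular, related configurations are
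linearly equivalent. Moreover, by (C), if $f_1$ and $f_2$ both
transform $D$ into configurations then so does $\max(f_1,f_2)$.

\begin{lem} \label{lem:mobile}
  \begin{enumerate}
  \item A mobile configuration has positive rank.
  \item Linearly equivalent configurations of degree less than $N$ are
    related.
  \item A divisor of positive rank and degree less than $N$ is
    linearly equivalent to $D + E$, with $D$ a mobile configuration
    and $E$ effective. If it is supported on $\Gamma_k$, then $D$ can
    be chosen to be supported on $\Gamma_k$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $D$ be mobile. The leaves and the centres of the tripods are the
  vertices of a loopless model of $\Gamma$, so by (B) it suffices for
  (1) to show that $D$ reaches the centre $x$ of any tripod. Suppose
  that it does not, and let $D + \dv(\varphi)$ be related to $D$. No
  outgoing slope of $\varphi$ at $x$ is positive, since otherwise the
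  effective divisor $D + \dv(\max(\varphi,\varphi(x)))$ would contain
  $x$. As $D(x)=0$, the sum of these slopes is non-negative, so they
  all vanish. Hence the number of chips on each leg of the tripod is
  the same in all configurations related to $D$, and by mobility it is
  positive. Now choose one chip on each leg and move the three chips
  towards $x$ at the same speed until one of them arrives. This is a
  linear equivalence, so we have a contradiction.

  For the other two statements, call an effective divisor
  \emph{spread} if it has at most one chip in the interior of each
  link. Two chips in the interior of a link can be moved apart at the
  same speed until one of them is at an end. Thus every effective
  divisor is equivalent to a spread one. The process removes no chip
  from the trees and preserves the property of being supported on
  $\Gamma_k$.

  We claim that if $F$ and $F + \dv(\varphi)$ are spread and have
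  degree less than $N$, then $\varphi$ is constant on every link. Let
  $x$ and $y$ be the ends of a link and suppose that $\varphi(x) < t <
  \varphi(y)$. On each of the $N$ links from $x$ to $y$, the last
  point at which $\varphi$ equals $t$ lies in the support of the
  effective divisor $F + \dv(\max(\varphi,t))$. This contradicts the
  bound on the degree, so $\varphi(x) = \varphi(y)$. In the interior
  of the link, $\varphi$ has at most one zero and at most one pole,
  both simple. If it is not linear there, then its slope takes exactly
  two values and these are consecutive integers, so its mean slope is
  not an integer. Since the mean slope is $0$, the claim follows.

  Configurations are spread, so this proves (2). Given a divisor as in
  (3), choose an equivalent spread divisor $F$. By (A) we may take $F$
  to be supported on $\Gamma_k$ if the given divisor is. Let $D$ be
  the part of $F$ on the trees. Every leaf lies in the support of a
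  spread divisor equivalent to $F$, and by the claim the part of this
  divisor on the trees is related to $D$. Hence $D$ is mobile.
\end{proof}

\section{Frames with prescribed pencils} \label{sec:frames}

\subsection{}
Let $Y$ be the tropical line
\[
Y = \{(a,b) \in \R^2 : \max(a,b,1) \text{ is attained at least
  twice}\} .
\]
It is the union of the three rays issuing from $(1,1)$ in the
directions $(1,1)$, $(-1,0)$ and $(0,-1)$. Let $I$ be a non-empty
finite set, and write points of $(\R^2)^I$ as $z = (z_i)$ with $z_i =
(a_i,b_i)$. Let $\Lambda$ be a finite set of non-zero linear forms on
$(\R^2)^I$ with integer coefficients, and assume that the set
\[
Z = \{ z \in Y^I : \lambda(z) = 0 \text{ for all } \lambda \in
\Lambda \}
\]
is bounded. We associate a frame to these data and to a large integer
$M$. Its paths have length $2M$ or $4M$, and we call them \emph{short}
and \emph{long rods}. A rod is named by the labels of its ends.

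\subsubsection{The core}
We begin with a node $o$ and three nodes $t_i^0,t_i^1,t_i^2$ for each
$i \in I$, together with the short rods
\[
ot_i^0, \quad ot_i^1, \quad ot_i^2, \quad t_i^0t_i^1, \quad t_i^0t_i^2 .
\]
The graph with these nodes as vertices and these rods as edges is the
\emph{core}. The oriented triangles $(o,t_i^0,t_i^1)$ and
$(o,t_i^0,t_i^2)$ form a basis of its first homology. By sending them
to $a_i$ and $b_i$ we identify this homology group with the group of
integral linear forms on $(\R^2)^I$.

\subsubsection{The tripods}
For each $i$ we add a tripod $T_i$ whose legs have lengths $M-1$,
$M+1$, $M+1$ and end at leaves labelled $t_i^0$, $t_i^1$, $t_i^2$
respectively. The position of a single chip on $T_i$ is recorded by
its \emph{coordinates}, the values of $\xi$ on $(t_i^0,t_i^1)$ and
$(t_i^0,t_i^2)$. These identify $T_i$ with $Y \cap [-M,M]^2$. The
centre has coordinates $(1,1)$ and the three leaves have coordinates
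\begin{equation} \label{eq:leaves}
  (M,M), \qquad (-M,1), \qquad (1,-M) .
\end{equation}

\subsubsection{The discs}
For each $\lambda \in \Lambda$, choose a cyclically reduced closed
walk in the core with homology class $\lambda$, and traverse it twice.
This gives a closed walk $(w_j)_{j \in \Z/L}$ of class $2\lambda$,
with $L \geq 6$ even and $w_{j+2} \neq w_j$ for all $j$. We add new
nodes $p_j$, $j \in \Z/L$, and $q$, and the following rods:
\begin{align*}
  \text{short:} &\qquad w_jp_j, \qquad p_jp_{j+1}, \qquad qp_j
  \ \ (j \text{ even}) ; \\
  \text{long:} &\qquad w_jp_{j+1}, \qquad qp_j \ \ (j \text{ odd}) .
\end{align*}
The dependence on $\lambda$ is suppressed from the notation. Each long
rod comes with two \emph{routes} between its ends, each made of two
short rods. The routes of $w_jp_{j+1}$ pass through $p_j$ and through
$w_{j+1}$, and those of $qp_j$ pass through $p_{j-1}$ and through
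$p_{j+1}$. In other words, we have filled the walk with a disc made of
squares, and each square has a long rod as a diagonal.

\subsection{}
Let $d$ be the number of trees in the frame. Suppose that $D$ is a
configuration with exactly one chip on each rod. No two rods have the
same pair of labels, so for a rod $T = uv$ we may write $\xi(u,v)$ for
$\xi_{D,T}(u,v)$. This number is antisymmetric in $u$ and $v$. It
records the position of the chip, ranges over $[-M,M]$ for a short rod
and over $[-2M,2M]$ for a long one, and takes its largest value when
the chip is at the end labelled $u$. We define $z(D) \in (\R^2)^I$ by
\begin{align*}
  a_i &= \xi(o,t_i^0) + \xi(t_i^0,t_i^1) + \xi(t_i^1,o) , \\
  b_i &= \xi(o,t_i^0) + \xi(t_i^0,t_i^2) + \xi(t_i^2,o) .
\end{align*}
By \eqref{eq:move}, related configurations give the same point.

\begin{prop} \label{prop:frame}
  The following statements hold if $M$ is sufficiently large.
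  \begin{enumerate}
  \item A mobile configuration has at least one chip on each tree. In
    particular, its degree is at least $d$.
  \item The map $D \mapsto z(D)$ induces a bijection from the set of
    classes of related mobile configurations of degree $d$ onto $Z$.
    The class corresponding to $z$ has a representative $D_z$ which
    depends continuously on $z$.
  \item This class contains a configuration supported on $\Gamma_k$ if
    and only if $kz$ has integer coordinates.
  \item Suppose that all $\lambda \in \Lambda$ vanish at an integer
    point $z$ such that $z_i = (0,0)$ for one index $i$ and $z_i \in
    Y$ for all the others. Then there is a mobile configuration of
    degree $d+1$ supported on $\Gamma_1$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Related configurations have the same degree on each tree, so (1)
  follows from the definition of mobility.

  Let $D$ be mobile of degree $d$, so that it has one chip on each
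  tree. We first show that $z(D) \in Z$. Let $uw$ be a long rod with a
  route through $v$. The number $\xi(u,v) + \xi(v,w) - \xi(u,w)$ is
  the same for all configurations related to $D$. It is at most $0$
  for one in which $\xi(u,w) = 2M$, and at least $0$ for one in which
  $\xi(u,w) = -2M$. Both exist by mobility, hence
  \begin{equation} \label{eq:flat}
    \xi(u,w) = \xi(u,v) + \xi(v,w) .
  \end{equation}
  The sum of $\xi$ around each square of a disc is therefore zero.
  Adding these relations, we find that its sum along the walk $(w_j)$
  is zero, and this sum is $2\lambda(z(D))$.

  In the same way, the difference between the first coordinate of the
  chip on $T_i$ and $\xi(t_i^0,t_i^1)$ is the same for all related
  configurations. The former takes both the values $\pm M$ by
  \eqref{eq:leaves}, and the latter always lies in $[-M,M]$, so the
  difference is zero. The same holds for the second coordinate. Thus,
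  in every configuration related to $D$,
  \begin{equation} \label{eq:pin}
    \text{the chip on $T_i$ has coordinates }
    \bigl(\xi(t_i^0,t_i^1),\, \xi(t_i^0,t_i^2)\bigr) .
  \end{equation}
  For each node $t \neq o$ of the core, choose a function $f_t$ with
  $f_t(o) = 0$ which transforms $D$ into a configuration with
  $\xi(o,t) = M$. Since $M$ is the largest possible value, the maximum
  of the functions $f_t$ transforms $D$ into a configuration with
  $\xi(o,t) = M$ for all $t$ at once. For this configuration the pair
  in \eqref{eq:pin} is $(a_i,b_i)$. Hence $(a_i,b_i) \in Y$ for all
  $i$, and $z(D) \in Z$.

  Conversely, let $z$ be any point at which all $\lambda \in \Lambda$
  vanish. We define an antisymmetric function $\xi_z$ on the oriented
  rods. On the core we put
  \[
  \xi_z(o,t_i^s) = 0 \ \ (s = 0,1,2), \qquad
  \xi_z(t_i^0,t_i^1) = a_i, \qquad \xi_z(t_i^0,t_i^2) = b_i .
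  \]
  For each disc, let $\sigma_0 = 0$ and
  \begin{equation} \label{eq:sigma}
    \sigma_{j+1} = \sigma_j - \xi_z(w_j,w_{j+1}) .
  \end{equation}
  This is consistent for $j \in \Z/L$ because $\lambda(z) = 0$. We put
  $\xi_z(w_j,p_j) = \xi_z(w_j,p_{j+1}) = \sigma_j$, and $\xi_z = 0$ on
  the rods having no end in the core. Then $\xi_z$ satisfies
  \eqref{eq:flat}, and its values are integral linear forms in $z$
  which do not depend on $M$. We may therefore choose $C \geq 1$ with
  $|\xi_z| \leq C$ for all $z \in Z$, and also for the point in (4) if
  one is given. We take $M \geq 10C$.

  For $z \in Z$, let $D_z$ be the configuration whose chips on the
  rods are given by $\xi_z$ and whose chip on $T_i$ has coordinates
  $z_i$. Clearly $z(D_z) = z$. Each of the functions $f$ of Lemma
  \ref{lem:moves} below transforms $D_z$ into a configuration, by
  parts (a) and (b) of that lemma, and by part (c) these
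  configurations together contain all the leaves. So $D_z$ is mobile.

  To complete the proof of (2), let $D$ be mobile of degree $d$ with
  $z(D) = z$. The rods $ot_i^s$, together with the rods $w_0p_0$,
  $qp_0$ and $p_jp_{j+1}$, $0 \leq j \leq L-2$, of all the discs, form
  a spanning tree on the set of nodes. Hence there is a function $f$
  such that $\xi(u,v) + f(v) - f(u)$ vanishes on all these rods. By
  the definition of $z(D)$ and \eqref{eq:flat}, this expression then
  agrees with $\xi_z(u,v)$ on every rod. By \eqref{eq:pin}, $f$
  transforms $D$ into $D_z$.

  A chip on a rod or a tripod lies in $\Gamma_k$ exactly when its
  coordinates lie in $\frac1k\Z$. Thus $kz(D)$ is integral if $D$ is
  supported on $\Gamma_k$, and $D_z$ is supported on $\Gamma_k$ if
  $kz$ is integral. This proves (3).

  Finally, let $z$ be as in (4), with $z_i = (0,0)$. We define a
  configuration as before, except that we place two chips on $T_i$, at
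  the points with coordinates $(0,1)$ and $(1,0)$. It has degree $d+1$
  and is supported on $\Gamma_1$. Let $f$ be one of the functions of
  Lemma \ref{lem:moves}. On $T_i$, condition \eqref{eq:move} asks that
  the sum of the coordinates of the two chips change from $(1,1)$ to
  $(1,1) + z_i'$, where $z_i'$ is either $(0,0)$ or one of the points
  \eqref{eq:leaves}. In the first case we leave the chips where they
  are. In the second we put one at the centre and the other at the
  leaf with coordinates $z_i'$. Nothing changes in the argument on the
  other trees, so the configuration is mobile.
\end{proof}

\begin{lem} \label{lem:moves}
  Let $z$ be a point at which all $\lambda \in \Lambda$ vanish, and
  suppose that $|\xi_z| \leq C$, with $C \geq 1$ and $M \geq 10C$. For
  $f \colon V \to \R$ write
  \[
  \xi'(u,v) = \xi_z(u,v) + f(v) - f(u), \qquad
  z_i' = \bigl(\xi'(t_i^0,t_i^1),\, \xi'(t_i^0,t_i^2)\bigr) .
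  \]
  There is a family of functions $f$ with the following properties.
  \begin{enumerate}[(a)]
  \item For each $f$, we have $|\xi'| \leq M$ on the short rods and
    $|\xi'| \leq 2M$ on the long rods.
  \item For each $f$ and each $i$, the pair $z_i'$ is either $z_i$ or
    one of the points \eqref{eq:leaves}.
  \item As $f$ varies, $\xi'$ takes both of its extreme values on
    every rod, and every $z_i'$ takes all three values
    \eqref{eq:leaves}.
  \end{enumerate}
\end{lem}

\begin{proof}
  For each node $u$ of the core we first define a function $\Phi_u$ on
  the core. Put $\Phi_u(u) = -M$, and $\Phi_u(v) = -\xi_z(u,v)$ if $v$
  is a neighbour of $u$. If $u = t_i^1$ put $\Phi_u(t_i^2) = 1 + a_i -
  b_i$, and if $u = t_i^2$ put $\Phi_u(t_i^1) = 1 + b_i - a_i$. Let
  $\Phi_u$ be zero at the remaining nodes, so that $|\Phi_u| \leq 3C$
  away from $u$.

  Suppose that $f$ agrees with $\Phi_u$ on the core, up to a constant.
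  Then $\xi'(u,v) = M$ for each rod $uv$ of the core, and $|\xi'| \leq
  7C$ on the other rods of the core. If $u = t_i^s$, then $z_i'$ is
  the pair of coordinates of the leaf of $T_i$ labelled $u$. If $u$ is
  not a label of $T_i$, then $z_i' = z_i$. Thus (b), and (a) for the
  rods of the core, hold for such an $f$. They also hold if $f$ is
  constant on the core.

  Our family consists of the functions in the following table. In the
  first row, $u$ runs over the nodes of the core. The other rows are
  taken for every disc and every $j$, with $j$ odd in the last two. At
  all nodes outside the core which are not listed, including those of
  the other discs, $f$ has the value $-M/2$.
  \[
  \renewcommand{\arraystretch}{1.25}
  \begin{array}{c|c|l}
    & f \text{ on the core} & \text{other values of } f \\ \hline
    1 & \Phi_u & \\
    2 & \Phi_{w_j} + \sigma_j &
    M \text{ at } p_{j+1}; \ \ 0 \text{ at } p_j,\ p_{j+2},\ q \\
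    3 & \Phi_{w_{j+1}} + \sigma_{j+1} &
    -2M \text{ at } p_{j+1}; \ \ -M \text{ at } p_j,\ p_{j+2},\ q \\
    4 & -M/2 &
    -2M \text{ at } q; \ \ -M \text{ at } p_l \text{ for all even } l;
    \ \ 0 \text{ at } p_j \\
    5 & \sigma_j - M &
    -2M \text{ at } p_j; \ \ -M \text{ at } p_{j-1},\ p_{j+1};
    \ \ 0 \text{ at } q
  \end{array}
  \]
  On a rod with no end in the core we have $\xi_z = 0$, and (a) can be
  read off from the table. It remains to check (a) on the rods
  $w_lp_l$ and $w_lp_{l+1}$. Using \eqref{eq:sigma}, we obtain the
  following exact values.
  \begin{itemize}
  \item In row 2 we have $f(w_j) = \sigma_j - M$ and $f(w_{j+1}) =
    \sigma_{j+1}$. Hence $\xi'(w_l,p_l) = M$ for $l = j, j+1$, and
    $\xi'(w_j,p_{j+1}) = 2M$.
  \item In row 3 we have $f(w_{j+1}) = \sigma_{j+1} - M$, and $f(w_l)
    = \sigma_l$ for $l = j, j+2$. Hence $\xi'(w_l,p_l) = -M$ for $l =
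    j,j+1,j+2$, and $\xi'(w_j,p_{j+1}) = -2M$.
  \item In row 5 we have $\xi'(w_j,p_j) = -M$.
  \end{itemize}
  In row 2 we also have $|\xi'(w_{j+2},p_{j+2})| \leq 5C$, because
  $w_{j+2} \neq w_j$. Now in all rows but the fourth, each value of
  $f$ on the core is within $4C$ of $0$ or of $-M$. The table then
  shows that $|\xi'| \leq M/2 + 5C$ on all remaining short rods with
  one end in the core, and $|\xi'| \leq M + 5C$ on all remaining long
  ones. In the fourth row $|\xi'| \leq M/2 + C$ on all rods with one
  end in the core. Since $M \geq 10C$, this proves (a).

  The first row gives (c) for the rods of the core and for the pairs
  $z_i'$. Rows 2 and 3 give the values $\pm 2M$ on $w_jp_{j+1}$, and
  rows 4 and 5 give them on $qp_j$ for $j$ odd. Every short rod
  outside the core lies on a route of a long rod. Since $\xi'$
  satisfies \eqref{eq:flat} and (a), it has the value $\pm M$ on both
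  rods of a route whenever it has the value $\pm 2M$ on the long rod.
  This proves (c).
\end{proof}

\section{Gonality of subdivisions}

By a \emph{complementarity set} we mean a non-empty bounded set of the
form
\[
P = \{ u \in \R_{\geq 0}^n : Au = c, \text{ and }
u_{\alpha}u_{\beta} = 0 \text{ for } (\alpha,\beta) \in J \} ,
\]
where $A$ is an integer matrix, $c$ is an integer vector and $J$ is a
set of pairs of indices. We let $S(P)$ be the set of positive integers
$k$ such that $kP$ contains an integer point.

\begin{thm} \label{thm:main}
  \begin{enumerate}[(a)]
  \item For every complementarity set $P$ there is a simple graph $G$
    such that $W^1_d(\Gamma)$ is homeomorphic to $P$, where $d =
    \gon(\Gamma)$, and such that $\gon(G^{(k)}) = d$ if and only if $k
    \in S(P)$.
  \item For any graph $G$, the function $\gamma(k) = \gon(G^{(k)}) -
    \gon(\Gamma)$ is bounded, its minimum is $0$, and each of the sets
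    $\{k : \gamma(k) \leq j\}$, $j \geq 0$, is a finite union of
    semigroups. Conversely, every integer valued function with these
    properties arises from a simple graph.
  \end{enumerate}
\end{thm}

\begin{proof}
  We first write $P$ in the form considered in \S\ref{sec:frames}. Let
  $I$ be the disjoint union of $\{0,*\}$, $\{1,\dots,n\}$ and $J$, and
  let $\Lambda$ consist of the non-zero forms among
  \begin{gather*}
    a_0, \qquad a_*, \qquad b_{\alpha} - b_0 \quad (1 \leq \alpha \leq
    n), \\
    a_{(\alpha,\beta)} - a_{\alpha}, \qquad
    b_{(\alpha,\beta)} - a_{\beta} \quad ((\alpha,\beta) \in J), \\
    \sum_{\alpha} A_{\rho\alpha}(b_0 - a_{\alpha}) - c_{\rho}b_*
    \quad (\rho \text{ a row of } A) .
  \end{gather*}
  The only point of $Y$ with first coordinate $0$ is $(0,1)$, so $b_0
  = b_* = 1$ on $Z$. The point $(a,1)$ lies in $Y$ exactly when $a
  \leq 1$, and for $a,b \leq 1$ the point $(a,b)$ lies in $Y$ exactly
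  when $(1-a)(1-b) = 0$. It follows that $u_{\alpha} = 1 - a_{\alpha}$
  defines a homeomorphism from $Z$ to $P$, and that $kz$ is integral
  if and only if $ku$ is. Moreover, the hypothesis of Proposition
  \ref{prop:frame}(4) holds: take $z_0 = (0,1)$, $z_* = (0,0)$ and
  $z_i = (1,1)$ for all other $i$. We denote the resulting frame by
  $F(P)$.

  For (a), let $d$ be the number of trees in $F(P)$ and let $G$ be the
  graph obtained from $F(P)$ with $N = d+1$. By Lemma \ref{lem:mobile}
  and parts (1) and (2) of Proposition \ref{prop:frame}, we have
  $\gon(\Gamma) = d$, and $z \mapsto [D_z]$ is a continuous bijection
  from $Z$ to $W^1_d(\Gamma)$. Since $Z$ is compact, it is a
  homeomorphism. The statement about $G^{(k)}$ follows from (A), Lemma
  \ref{lem:mobile} and part (3) of the proposition.

  We now prove the first half of (b). The function $\gamma$ is
  non-negative by (A). It is bounded because $\gon(G^{(k)}) \leq g+1$
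  by the Riemann--Roch theorem \cite{baker-norine}, where $g$ is the
  first Betti number of $G$. Fix $e \geq \gon(\Gamma)$, and consider
  the tuples consisting of an effective divisor $D$ of degree $e$ on
  $\Gamma$ and, for each vertex $v$ of $G$, an effective divisor $D_v$
  of degree $e-1$. If we order the chips of these divisors and assign
  each chip to an oriented edge of $G$, then the tuples are
  parametrised by finitely many unit cubes. By the tropical
  Abel--Jacobi theorem \cite[\S 6]{mikhalkin-zharkov}, $D$ is
  equivalent to $D_v + v$ if and only if a certain affine map from the
  cube to $\R^g$, with integer coefficients, takes its value in the
  period lattice, which is contained in $\Z^g$. Only finitely many
  lattice points can occur. The tuples with $D \sim D_v + v$ for all
  $v$ are therefore parametrised by a finite collection of non-empty
  rational polytopes $Q$.

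  By (A) and (B), $\gon(G^{(k)}) \leq e$ if and only if $kQ$ contains
  an integer point for one of these polytopes. For a fixed $Q$ the set
  of such $k$ is non-empty since $Q$ is rational, and it is closed
  under addition since $kQ + k'Q = (k+k')Q$ by convexity. Thus $\{k :
  \gon(G^{(k)}) \leq e\}$ is a finite union of semigroups. For $e =
  \gon(\Gamma)$ there is at least one polytope, so $\gamma$ takes the
  value $0$, as was shown in \cite{dsw}.

  For the converse, we observe that every non-empty finite union $S$
  of semigroups is of the form $S(P)$. Every semigroup is finitely
  generated: it is generated by its least element $h$ together with
  its least element in each residue class modulo $h$ which it meets.
  Choose generators for each of the given semigroups and list them
  all, with repetitions allowed, as $h_1,\dots,h_n$. Let $J$ be the
  set of pairs of indices coming from different semigroups, and put
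  \[
  P = \Bigl\{ u \in \R_{\geq 0}^n : \sum_{\alpha} h_{\alpha}u_{\alpha}
  = 1, \text{ and } u_{\alpha}u_{\beta} = 0 \text{ for }
  (\alpha,\beta) \in J \Bigr\} .
  \]
  An integer point of $kP$ is an expression of $k$ as a sum of
  generators of a single one of the semigroups, so $S(P) = S$.

  Now let $\gamma$ have the stated properties and let $m$ be its
  maximum. For $0 \leq j \leq m$, choose $P_j$ with $S(P_j) = \{k :
  \gamma(k) \leq j\}$. Then $\gamma(k)$ is the number of $j$ such that
  $k \notin S(P_j)$. Let $F$ be the frame obtained from the disjoint
  union of the frames $F(P_j)$ by identifying their nodes $o$, and let
  $d$ be its number of trees. A configuration on $F$ is mobile if and
  only if its restriction to each $F(P_j)$ is mobile. Indeed, a
  function on the nodes of $F$ can be restricted to those of $F(P_j)$,
  and a function on the nodes of $F(P_j)$ can be normalised to vanish
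  at $o$ and then extended by zero.

  By Proposition \ref{prop:frame}, the least degree of a mobile
  configuration on $F(P_j)$ supported on $\Gamma_k$ is the number of
  trees of $F(P_j)$ if $k \in S(P_j)$, and one more than this
  otherwise. The corresponding least degree for $F$ is therefore $d +
  \gamma(k)$. With no condition on the support it is $d$, since all
  the $P_j$ are non-empty. Let $G$ be the graph obtained from $F$ with
  $N = d+m+1$. By Lemma \ref{lem:mobile} and (A), we conclude that
  $\gon(\Gamma) = d$ and $\gon(G^{(k)}) = d + \gamma(k)$ for all $k$.
\end{proof}

\begin{cor} \label{cor:examples}
  \begin{enumerate}[(a)]
  \item Every non-empty finite simplicial complex is homeomorphic to
    $W^1_d(\Gamma)$, with $d = \gon(\Gamma)$, for some simple graph
    $G$.
  \item For every $n \geq 1$ there is a simple graph $G$ with $O(n^2)$
    edges such that $\gon(G^{(k)}) = \gon(\Gamma)$ if and only if
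    $2^n$ divides $k$.
  \end{enumerate}
\end{cor}

\begin{proof}
  After barycentric subdivision, a set of vertices of the complex
  spans a simplex whenever any two of them span an edge. The complex
  is then the complementarity set defined by the single equation $\sum
  u_{\alpha} = 1$, with $J$ the set of pairs of distinct non-adjacent
  vertices. This gives (a).

  For (b), let $P$ be the point defined by $2u_1 = 1$ and
  $2u_{\alpha+1} = u_{\alpha}$ for $1 \leq \alpha < n$, with $J$
  empty. The sets $I$ and $\Lambda$ have $O(n)$ elements. Each form in
  $\Lambda$ has a bounded number of terms and bounded coefficients, so
  the walks can be chosen of bounded length. As the coordinates of the
  point of $Z$ lie in $[0,1]$, the numbers $C$ and $M$ can be chosen
  independently of $n$. The frame thus consists of $d = O(n)$ trees of
  bounded size, and $G$ has $O(d^2)$ links.
\end{proof}

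Lim, Payne and Potashnik \cite{lpp} showed that the loci
$W^r_d(\Gamma)$ are polyhedral. Corollary \ref{cor:examples}(a) says
that there is no further restriction on their topology, even for
pencils of minimal degree.

\begin{rem}
  Baker's subdivision conjecture was stated for divisors of any rank
  $r \geq 1$. The proof of the first half of Theorem \ref{thm:main}(b)
  applies to the least degree of a divisor of rank $r$, on replacing
  the vertices $v$ by all effective divisors of degree $r$ on $G$. We
  have proved the converse only for $r=1$: a divisor of higher rank
  has several chips on each tripod, and the sum of their coordinates
  is no longer confined to a tropical line.
\end{rem}

\begin{rem}
  Because of the links, the graphs constructed here have genus much
  larger than twice their gonality. They therefore say nothing about
  Baker's Brill--Noether existence conjecture \cite[Conjecture
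  3.9]{baker}, which predicts that $\gon(G) \leq \lfloor (g+3)/2
  \rfloor$ for every graph of genus $g$.
\end{rem}

\end{document}
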